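# Strictly positive definite kernels on compact Gelfand pairs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all continuous invariant strictly positive definite kernels on $G/H$, for every Gelfand pair $(G,H)$ with $G$ a compact connected Lie group. This includes all connected compact symmetric spaces and the central kernels on all compact connected Lie groups. One criterion covers every case, and its proof uses no classification. We also treat products with an arbitrary set. When $N_G(H)/H$ is finite, we give two-sided polynomial bounds for the size of the smallest singular interpolation problem.

## 1. Introduction

A Hermitian kernel is *strictly positive definite* (SPD) if its Gram matrix on every finite set of distinct points is positive definite. This is the condition under which interpolation with a positive definite kernel is always uniquely solvable.

Let $G$ be a compact connected Lie group, $H$ a closed subgroup, and $X=G/H$. Write $V_\lambda$ for the irreducible unitary representation of highest weight $\lambda$. We assume that $(G,H)$ is a *Gelfand pair*, that is, $\dim V_\lambda^H\le1$ for all $\lambda$. Let $\Gamma=\{\lambda:V_\lambda^H\neq0\}$, choose unit vectors $v_\lambda\in V_\lambda^H$, and put
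$$v_\lambda(gH)=gv_\lambda,\qquad k_\lambda(x,x')=\langle v_\lambda(x),v_\lambda(x')\rangle,\qquad \varphi_\lambda(g)=\langle gv_\lambda,v_\lambda\rangle .$$
By the Schoenberg–Bochner–Godement theorem (see [3]), the continuous invariant positive definite kernels on $X$ are exactly
$$K=\sum_{\lambda\in\Gamma}a_\lambda k_\lambda,\qquad a_\lambda\ge0,\quad \sum a_\lambda<\infty. \tag{1}$$
The problem is to decide which of them are SPD. The answer depends only on $S=\{\lambda:a_\lambda>0\}$.

### Previous results

The problem has been solved one family at a time:

- spheres $S^m$ with $m\ge2$, by Chen, Menegatto and Sun [6];
- the circle, by Menegatto, Oliveira and Peron [17], and compact abelian Lie groups, by Emonds and Führ [7];
- products of two spheres, by Guella and Menegatto [10], and with Peron when a factor is a circle [13];
- compact two-point homogeneous spaces and products of two of them, by Barbosa and Menegatto [2];
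- complex spheres, by Guella and Menegatto [11], and their products, by Castro, Massa and Peron [5].

Products of a sphere with an arbitrary set are treated in [12]. For more general spaces there are partial conditions [1, 9]. Said, Da Costa, Steinert and Mostajeran [21] recently characterized the stronger property of universality, which on a compact symmetric space means $S=\Gamma$.

To my knowledge, no criterion for strict positive definiteness was known on any irreducible compact symmetric space of rank at least two, such as $SU(3)$ or the Grassmannian of planes in $\mathbb R^5$.

### New results

Let $N=N_G(H)$ and $Z=N/H$. The group $Z$ acts freely on $X$ from the right, and
$$v_\lambda(xz)=\chi_\lambda(z)v_\lambda(x)$$
for a character $\chi_\lambda$ of $Z$. It is a compact abelian Lie group, so its dual $\widehat Z$ is finitely generated. On $S^m$ with $m\geq2$, it is generated by the antipodal map.

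The group
$$L_\lambda=\{g:|\varphi_\lambda(g)|=1\}=\{g:gv_\lambda\in\mathbb Cv_\lambda\}$$
contains $N$. Call $\lambda\in\Gamma$ **degenerate** if $\dim L_\lambda>\dim N$. Define the **depth** $d(\lambda)$ to be the Euclidean distance from $\lambda$ to the set of degenerate weights. If that set is empty, which happens only when $N=G$ and $X=Z$ is a torus, put $d\equiv\infty$. We use the convention $\sup\emptyset=0$.

**Theorem A.** *The kernel (1) is SPD if and only if, for every coset $\Omega$ of a finite-index subgroup of $\widehat Z$,*
$$\sup\{d(\lambda):\lambda\in S,\ \chi_\lambda\in\Omega\}=\infty .$$

The degenerate weights can be computed from finitely many generators of $\Gamma$; see (4) below. For symmetric spaces the criterion takes the following form.

**Corollary.** *Let $X$ be a connected compact symmetric space with universal cover $\mathbb R^k\times X_1\times\dots\times X_r$, where $r\ge1$ and the $X_i$ are irreducible of compact type. Let $G$ be its connected isometry group, and let $\lambda^{(i)}$ be the component of $\lambda$ belonging to $X_i$. Then $K$ is SPD if and only if $\min_i|\lambda^{(i)}|$ is unbounded on $\{\lambda\in S:\chi_\lambda\in\Omega\}$ for every finite-index coset $\Omega\subset\widehat Z$.*

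Theorem A follows from a more general statement, which also covers matrix-valued kernels and the space–time kernels of [3].

**Theorem B.** *Let $Y$ be a nonempty set. Let $B_\lambda$, $\lambda\in\Gamma$, be positive definite kernels on $Y$ with $\sum_\lambda B_\lambda(y,y)<\infty$ for each $y$. The kernel*
$$\sum_{\lambda\in\Gamma}k_\lambda(x,x')B_\lambda(y,y') \tag{2}$$
*is SPD on $X\times Y$ if and only if, for every $M\ge0$, the kernel*
$$K_M=\sum_{d(\lambda)>M}\chi_\lambda(z)\overline{\chi_\lambda(z')}\,B_\lambda(y,y')$$
*is SPD on $Z\times Y$. If $Z$ is finite, this holds if and only if $\sum_{d(\lambda)>M,\ \chi_\lambda=\chi}B_\lambda$ is SPD on $Y$ for all $M$ and all $\chi\in\widehat Z$.*

The method is quantitative and requires no separation between the interpolation points.

**Theorem C.** *Suppose that $Z$ is finite and $\dim X>0$. Let $n(K)\le\infty$ be the least size of a set on which the Gram matrix of (1) is singular, and let*
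$$\delta(K)=\min_{\chi\in\widehat Z}\ \sup\{d(\lambda):\lambda\in S,\ \chi_\lambda=\chi\}.$$
*There are constants $c,C,\alpha>0$, depending only on $(G,H)$, such that*
$$c\,\delta(K)^{1/2}\le n(K)\le C\,(1+\delta(K))^{\alpha}.$$

Thus a kernel with only $|Z|$ terms, one for each character and each of depth greater than $(n/c)^2$, interpolates on every set of $n$ points. I do not claim that the exponents are optimal.

### Method

The known proofs for spheres and their products use the decay of explicit orthogonal polynomials, together with product grids. In general the spherical functions need not decay off $N$, and the degenerate weights come from several fibrations of $X$ that need not form a product. Two other arguments take their place.

In §3 we regard $v_\lambda$ as a section on the flag variety. A linear relation among its translates forces two of their zero divisors to be close. The Wronskian inequality used here is classical; see Brownawell and Masser [4], and Reznick [20] for powers of polynomials.

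In §4 we use the Gelfand property to find commuting directions along all the fibrations. They produce one finite configuration that annihilates all weights of bounded depth.

Throughout, constants depend only on $(G,H)$ and on a fixed $\mathrm{Ad}$-invariant inner product on $\mathfrak g$. We put $\mathfrak q=\mathfrak n^\perp$.

## 2. Divisors of spherical vectors

By the Peter–Weyl theorem, the maps $x\mapsto v_\lambda(x)$ separate the points of $X$. Hence $H$ is the common stabilizer of the $v_\lambda$. An element that preserves every line $\mathbb Cv_\lambda$ therefore normalizes $H$, so
$$N=\bigcap_{\lambda\in\Gamma}L_\lambda. \tag{3}$$
The characters $\chi_\lambda$ separate the points of $Z$, which shows that $Z$ is abelian.

Let $\mathcal F$ be the flag variety of $G_{\mathbb C}$. The Borel–Weil theorem gives $V_\lambda=H^0(\mathcal F,\mathcal L_\lambda)$ for equivariant line bundles with $\mathcal L_\lambda\otimes\mathcal L_\mu=\mathcal L_{\lambda+\mu}$. Multiplication of sections makes $\bigoplus_\lambda V_\lambda$ a finitely generated integral domain, on which $G$ acts by automorphisms.

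It follows that $v_\lambda v_\mu$ is a nonzero multiple of $v_{\lambda+\mu}$. So $\Gamma$ is a monoid and $\chi_{\lambda+\mu}=\chi_\lambda\chi_\mu$. By Hilbert's finiteness theorem for the $H$-invariants, $\Gamma$ has finitely many generators $\gamma_1,\dots,\gamma_p$.

The weight $\lambda^*$ of the dual representation lies in $\Gamma$ and satisfies $\chi_{\lambda^*}=\overline{\chi_\lambda}$. The $\chi_\lambda$ thus form a subgroup of $\widehat Z$ that separates points. Therefore $\lambda\mapsto\chi_\lambda$ maps $\Gamma$ onto $\widehat Z$.

Write the zero divisor of $v_\lambda$ as
$$\Delta(\lambda)=\sum_D m_D(\lambda)\,D,$$
where $D$ runs over the prime divisors of $\mathcal F$. Each $m_D:\Gamma\to\mathbb Z_{\ge0}$ is additive, and so extends to a linear form on the span of $\Gamma$. Since $\Gamma$ is finitely generated, the set $\mathcal D=\{D:m_D\not\equiv0\}$ is finite. Its elements correspond to the *colors* in the theory of spherical varieties.

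Two nonzero sections of one bundle are proportional exactly when their divisors agree. Hence $L_\lambda$ is the stabilizer of $\Delta(\lambda)$.

For $I\subset\mathcal D$, let $L_I$ be the closed subgroup of $G$ that preserves each $D\in I$, and let $\mathfrak l_I$ be its Lie algebra. The group $N$ permutes the finite set $\mathcal D$, so $\mathfrak n\subset\mathfrak l_I$. Call $I$ *degenerate* if $\mathfrak l_I\ne\mathfrak n$.

Put $I(\lambda)=\{D:m_D(\lambda)>0\}$. Then $L_{I(\lambda)}$ has finite index in $L_\lambda$, and hence
$$\mathfrak l_\lambda=\mathfrak l_{I(\lambda)},\qquad \mathfrak l_{\lambda+\mu}=\mathfrak l_\lambda\cap\mathfrak l_\mu. \tag{4}$$
In particular, $\lambda$ is degenerate if and only if $I(\lambda)$ is contained in a degenerate set.

**Lemma 1.** *There is a constant $C_0$ with the following property. If $I\subset\mathcal D$, $t\geq0$, and $m_D(\lambda)\le t$ for all $D\notin I$, then $\lambda=\lambda'+\nu$ with $\lambda',\nu\in\Gamma$, $I(\lambda')\subset I$ and $|\nu|\le C_0t$.*

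*Proof.* Write $\lambda=\sum n_j\gamma_j$ with $n_j\in\mathbb Z_{\geq 0}$. If $I(\gamma_j)\not\subset I$, then $n_j\le t$. Let $\nu$ be the sum of these terms, and take $C_0=\sum|\gamma_j|$. ∎

**Lemma 2.**

(a) *If $(G,J)$ is a Gelfand pair, then so is $(G,J^\circ)$, where $J^\circ$ is the identity component.*

(b) *$\langle\xi v_\lambda,v_\lambda\rangle=0$ for all $\xi\in\mathfrak q$ and $\lambda\in\Gamma$.*

(c) *$N$ has finite index in $\widetilde N=N_G(N^\circ)$.*

*Proof.* (a) Suppose that $u,w\in V_\lambda^{J^\circ}$ are independent. The products $\prod_{j\in J/J^\circ}j(u+tw)$, $t\in\mathbb C$, are nonzero $J$-fixed sections of one bundle. They are therefore proportional and have the same zero set, a proper subvariety of $\mathcal F$. But this set contains every point where $w\ne0$, a contradiction.

Next we show that $\mathfrak q$ has no nonzero vector commuting with $\mathfrak h$. If $\xi\in\mathfrak q$ commutes with $\mathfrak h$, then $\exp t\xi$ preserves $V_\lambda^{H^\circ}$, which equals $\mathbb Cv_\lambda$ by (a). By (3), $\xi\in\mathfrak n$, so $\xi=0$.

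(b) The linear form $\xi\mapsto\langle\xi v_\lambda,v_\lambda\rangle$ on $\mathfrak q$ is $H$-invariant, and hence zero.

(c) If $\xi\in\mathfrak q$ normalizes $\mathfrak n$, then $[\xi,\mathfrak n]\subset\mathfrak n\cap\mathfrak q=0$, so $\xi=0$. Thus the compact groups $N\subset\widetilde N$ have the same Lie algebra. ∎

An element of $\widetilde N\setminus N$ may preserve $\mathbb Cv_\lambda$ for weights of arbitrarily large depth. The next lemma shows that this is controlled by $\chi_\lambda$ alone.

**Lemma 3.** *There is a finite set $\Theta$ of nonzero homomorphisms $\widehat Z\to\mathbb Z$ with the following property. For each $g\in\widetilde N\setminus N$ there is $\theta\in\Theta$ such that, for all $\lambda\in\Gamma$, the integer $\theta(\chi_\lambda)$ is a coefficient of the divisor $g\Delta(\lambda)-\Delta(\lambda)$.*

*Proof.* The map $\varepsilon_g(\lambda)=g\Delta(\lambda)-\Delta(\lambda)$ is additive and depends only on $gN$. It is not identically zero, by (3).

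The pair $(G,N)$ is Gelfand because $N\supset H$. By Lemma 2(a), so is $(G,N^\circ)$. If $\chi_\lambda=1$, then $v_\lambda$ spans $V_\lambda^{N^\circ}$. This line is preserved by $g$, so $\varepsilon_g(\lambda)=0$.

Now suppose $\chi_\lambda=\chi_\mu$. Then $\varepsilon_g$ vanishes on both $\lambda+\lambda^*$ and $\mu+\lambda^*$, so $\varepsilon_g(\lambda)=\varepsilon_g(\mu)$. Hence $\varepsilon_g$ descends to a nonzero homomorphism from $\widehat Z$ to the group of divisors. For each of the finitely many cosets $gN\neq N$, take one nonzero coordinate of this homomorphism. ∎

If $Z$ is finite, then $\Theta$ is necessarily empty.

## 3. Linear independence of translates

**Lemma 4.** *Let $f_1,\dots,f_r$, $r\ge2$, be a minimal linearly dependent family of nonzero binary forms of degree $h$ with no common zero. Suppose each has at most $e$ distinct zeros in $\mathbb P^1$. Then*
$$h\le(r-2)(re-r+1).$$

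*Proof.* The homogeneous Wronskian $W$ of any $r-1$ of the forms is a nonzero form of degree $(r-1)(h-r+2)$. By minimality, it is independent of the omitted form up to a nonzero constant.

At a point $P$, omit a form that does not vanish at $P$. The Wronskian involves derivatives of order at most $r-2$, so
$$\operatorname{ord}_PW\ge\sum_{i=1}^r\max\{\operatorname{ord}_Pf_i-(r-2),\,0\}.$$
Summing over $P$ gives $(r-1)(h-r+2)\ge r\,(h-e(r-2))$, which is the claim. ∎

**Proposition 5.** *There is a constant $C_1>0$ with the following property. Suppose that*
$$d(\lambda)>C_1n^2\qquad\text{and}\qquad|\theta(\chi_\lambda)|>C_1n^2\quad\text{for all }\theta\in\Theta. \tag{5}$$
*Then $v_\lambda(x_1),\dots,v_\lambda(x_n)$ are linearly independent whenever $x_1,\dots,x_n$ lie in distinct $Z$-orbits.*

*Proof.* If $\mathcal D$ is empty, then $N=G$ by (3). In that case $n=1$ and there is nothing to prove. So assume $\mathcal D\neq\emptyset$. Write $x_i=g_iH$, with the cosets $g_iN$ distinct, and suppose that the sections $g_iv_\lambda$ are dependent. We show that (5) fails.

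*Step 1: restriction to a curve.* Fix a morphism $\sigma:\mathbb P^1\to\mathcal F$ on which every prime divisor has positive degree. The closed orbit of a principal $SL_2$ is such a curve. Indeed, the class of a prime divisor is a nonzero dominant weight $\omega$ of $[\mathfrak g,\mathfrak g]$, and its degree on this curve is $\langle\omega,2\rho^\vee\rangle>0$, where $2\rho^\vee$ is the sum of the positive coroots.

Let $e\ge1$ be the sum of the degrees of the divisors in $\mathcal D$. These degrees do not change under translation by the connected group $G_{\mathbb C}$.

Let $\mathcal E=\{g_iD:1\le i\le n,\ D\in\mathcal D\}$. By Kleiman's transversality theorem [15], a general $G_{\mathbb C}$-translate of $\sigma$ lies in no member of $\mathcal E$. It also misses the intersection of any two distinct members, since that has codimension at least two. Replace $\sigma$ by such a translate.

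The pullbacks $f_i=\sigma^*(g_iv_\lambda)$ are nonzero, linearly dependent binary forms, each with at most $e$ distinct zeros. Take a minimal dependent subfamily and divide it by its greatest common divisor. By Lemma 4, the resulting degree is at most $b:=en^2$. Hence, for two indices $i\ne k$ in the subfamily,
$$|\operatorname{ord}_Pf_i-\operatorname{ord}_Pf_k|\le b\qquad\text{for all }P\in\mathbb P^1.$$

Each $E\in\mathcal E$ meets the curve at some point $P$, and $\sigma(P)$ lies on no other member of $\mathcal E$. So $\operatorname{ord}_Pf_i-\operatorname{ord}_Pf_k$ is a positive integer times the coefficient of $E$ in $g_i\Delta(\lambda)-g_k\Delta(\lambda)$.

Put $g=g_k^{-1}g_i\notin N$. We have shown that all coefficients of $g\Delta(\lambda)-\Delta(\lambda)$ have absolute value at most $b$. That is,
$$|m_{gD}(\lambda)-m_D(\lambda)|\le b\qquad\text{for every prime divisor }D. \tag{6}$$

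*Step 2: a gap in the multiplicities.* Let $s=|\mathcal D|$. One of the $s+1$ intervals $(jb,(j+1)b]$, $0\le j\le s$, contains none of the numbers $m_D(\lambda)$. For this $j$ put
$$I=\{D:m_D(\lambda)>jb\}=\{D:m_D(\lambda)>(j+1)b\}\subset\mathcal D.$$
By (6), $gI\subset I$. So $g$ permutes $I$ and normalizes $\mathfrak l_I$.

If $I$ is degenerate, then Lemma 1 gives $d(\lambda)\le C_0sb$. Otherwise $\mathfrak l_I=\mathfrak n$, so $g\in\widetilde N\setminus N$. Lemma 3 and (6) then give $|\theta(\chi_\lambda)|\le b$ for some $\theta\in\Theta$. In both cases (5) fails with $C_1=e\max(1,C_0s)$. ∎

## 4. Annihilating all weights of bounded depth

The first two steps in the next proof are standard in the symplectic theory of multiplicity-free spaces [14, 22]. The second is an argument of Duflo and Vergne.

**Lemma 6.** *Let $\mathfrak l_1,\dots,\mathfrak l_m$ be subalgebras of $\mathfrak g$ that properly contain $\mathfrak n$. Then there are pairwise commuting elements $\eta_j\in\mathfrak l_j\setminus\mathfrak n$.*

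*Proof.* Let $F:\mathfrak q\to\mathbb R^k$ be given by generators of the ring of $N$-invariant polynomials. Its fibres are the $N$-orbits, since $N$ is compact. Choose $\xi\in\mathfrak q$ such that

- $dF_\xi$ has maximal rank;
- the centralizer $\mathfrak g_\xi$ has the least dimension among centralizers of elements of $\mathfrak q$;
- the orthogonal projection $\xi_j$ of $\xi$ to $\mathfrak l_j$ is nonzero for each $j$.

Each condition holds on a dense open subset of $\mathfrak q$. Write $\mathfrak q=[\mathfrak n,\xi]\oplus E$ orthogonally. By the constant rank theorem, $\ker dF_\xi=[\mathfrak n,\xi]$. So the gradients at $\xi$ of the invariant polynomials span $E$.

*Step 1: $E\subset\mathfrak g_\xi+\mathfrak n$.* Since $(G,N)$ is a Gelfand pair, the invariant differential operators on $G/N$ commute. Their principal symbols are the homogeneous $N$-invariant polynomials on $\mathfrak q$, which therefore Poisson commute. Up to sign, the Poisson bracket of $f$ and $f'$ at $\xi$ is $\langle\xi,[\nabla f(\xi),\nabla f'(\xi)]\rangle$; see [22]. Thus $\langle\xi,[E,E]\rangle=0$.

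For $\eta\in E$, it follows that $[\xi,\eta]\perp E$. We also have $[\xi,\eta]\perp\mathfrak n$, because $\eta\perp[\mathfrak n,\xi]$. Hence $[\xi,\eta]=[\xi,a]$ for some $a\in\mathfrak n$, and $\eta-a\in\mathfrak g_\xi$.

*Step 2: $[\mathfrak g_\xi,\mathfrak g_\xi]\subset\mathfrak n$.* Let $u,w\in\mathfrak g_\xi$ and $\zeta\in\mathfrak q$. For small $t$ the spaces $\mathfrak g_{\xi+t\zeta}$ have constant dimension. So there is a smooth curve $u(t)\in\mathfrak g_{\xi+t\zeta}$ with $u(0)=u$. Differentiate the identity
$$\langle\xi+t\zeta,[u(t),w]\rangle=0$$
at $t=0$. Since $[\xi,w]=0$, the result is $\langle\zeta,[u,w]\rangle=0$. Hence $[u,w]\perp\mathfrak q$.

*Step 3.* Let $\mathfrak a$ be the centre of the compact Lie algebra $\mathfrak g_\xi$. Then $\mathfrak g_\xi=\mathfrak a\oplus[\mathfrak g_\xi,\mathfrak g_\xi]$, so Steps 1 and 2 give $E\subset\mathfrak a+\mathfrak n$.

The vector $\xi_j$ lies in $\mathfrak q$, and the projection to $\mathfrak l_j$ commutes with $\operatorname{ad}\mathfrak n$. So
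$$\langle\xi_j,[a,\xi]\rangle=\langle\xi_j,[a,\xi_j]\rangle=0\qquad(a\in\mathfrak n),$$
which shows that $\xi_j\in E$. Choose $\eta_j\in\mathfrak a$ with $\eta_j-\xi_j\in\mathfrak n$. Then $\eta_j\in\mathfrak l_j\setminus\mathfrak n$, and these elements commute. ∎

**Proposition 7.** *There are constants $C_2,\alpha>0$ with the following property. For every $M\ge0$ there are at most $C_2(1+M)^\alpha$ points $x_k\in X$, lying in distinct $Z$-orbits, and numbers $\mu_k$, not all zero, such that*
$$\sum_k\mu_k\,v_\lambda(x_k)=0\qquad\text{whenever }d(\lambda)\le M.$$

*Proof.* Let $\mathcal I$ be the family of degenerate subsets of $\mathcal D$. If it is empty, then $d\equiv\infty$ and one point suffices. Assume that it is not empty.

*Step 1: splitting the weights.* If $d(\lambda)\le M$, choose a degenerate $\lambda_0$ with $|\lambda-\lambda_0|\le M$, and put $I=I(\lambda_0)\in\mathcal I$. For $D\notin I$, linearity gives $m_D(\lambda)=m_D(\lambda-\lambda_0)=O(M)$. By Lemma 1,
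$$\lambda=\lambda'+\nu,\qquad \lambda',\nu\in\Gamma,\qquad I(\lambda')\subset I,\qquad|\nu|\le C_3M \tag{7}$$
for a constant $C_3$. Let $U=\bigoplus_{\nu\in\Gamma,\ |\nu|\le C_3M}V_\nu$ and $R=\dim U$. By Weyl's dimension formula, $R$ is bounded by a polynomial in $M$.

*Step 2: the points.* By Lemma 6, choose commuting elements $\eta_I\in\mathfrak l_I\setminus\mathfrak n$ for $I\in\mathcal I$. Choose real numbers $t_I$ such that
$$\exp\Big(\sum_Ik_It_I\eta_I\Big)\notin N\qquad\text{for all nonzero }k\in\{-R,\dots,R\}^{\mathcal I}. \tag{8}$$
This is possible. For each such $k$, the condition $\sum k_It_I\eta_I\in\mathfrak n$ defines a proper subspace of the vectors $t$. Any sufficiently small $t$ outside these finitely many subspaces satisfies (8).

Write $\eta_I=\eta_I'+\eta_I''$ with $\eta_I'\in\mathfrak n$ and $\eta_I''\in\mathfrak q\cap\mathfrak l_I$. Put
$$a_I=\exp(t_I\eta_I)\in G,\qquad z_I=\exp(-t_I\eta_I')H\in Z,\qquad\tau_I(x)=a_I\,x\,z_I.$$
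The maps $\tau_I:X\to X$ commute. For $k\in\{0,\dots,R\}^{\mathcal I}$, let $x_k$ be the image of the base point under $\prod_I\tau_I^{k_I}$. By (8), these $(R+1)^{|\mathcal I|}$ points lie in distinct $Z$-orbits.

*Step 3: the coefficients.* Let $T_I$ act on each $V_\lambda$, $\lambda\in\Gamma$, as $\chi_\lambda(z_I)a_I$. The operators $T_I$ commute, they respect products of sections, and
$$v_\lambda(\tau_Ix)=T_Iv_\lambda(x).$$

Suppose $I(\lambda')\subset I$. By (4), $\eta_I''v_{\lambda'}$ is a multiple of $v_{\lambda'}$, so it is zero by Lemma 2(b). Thus $\eta_I$ and $\eta_I'$ act on $v_{\lambda'}$ by the same scalar, and $T_Iv_{\lambda'}=v_{\lambda'}$.

Let $P_I$ be the characteristic polynomial of $T_I$ on $U$. It is monic of degree $R$. For $\lambda$ as in (7),
$$P_I(T_I)(v_{\lambda'}v_\nu)=v_{\lambda'}\cdot P_I(T_I)v_\nu=0,$$
so $P_I(T_I)v_\lambda=0$.

Define the $\mu_k$ by the polynomial identity $\prod_IP_I(w_I)=\sum_k\mu_k\prod_Iw_I^{k_I}$. They are not all zero. Whenever $d(\lambda)\le M$,
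$$\sum_k\mu_kv_\lambda(x_k)=\prod_{I\in\mathcal I}P_I(T_I)\,v_\lambda=0.\qquad∎$$

## 5. Proofs of the theorems

Call a finitely supported function *null* for a positive definite kernel if the associated quadratic form vanishes on it. A kernel is SPD exactly when it has no nonzero null function.

### Proof of Theorem B

Write $B_\lambda(y,y')=\langle b_\lambda(y),b_\lambda(y')\rangle$, with $b_\lambda$ taking values in a Hilbert space. The quadratic forms are then sums of squared norms. A function $c$ on $X\times Y$ is null for (2) if and only if
$$\sum_{x,y}c(x,y)\,v_\lambda(x)\otimes b_\lambda(y)=0\qquad\text{for all }\lambda\in\Gamma. \tag{9}$$
A function $f$ on $Z\times Y$ is null for $K_M$ if and only if
$$\widehat f(\lambda):=\sum_{z,y}f(z,y)\chi_\lambda(z)b_\lambda(y)=0\qquad\text{whenever }d(\lambda)>M.$$

*Necessity.* Let $f\ne0$ be null for $K_M$. Take $x_k$ and $\mu_k$ from Proposition 7. Define $c(x_kz,y)=\mu_kf(z,y)$, and $c=0$ elsewhere. This function is well defined and nonzero, because the orbits $x_kZ$ are distinct and free. The left side of (9) equals
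$$\Big(\sum_k\mu_kv_\lambda(x_k)\Big)\otimes\widehat f(\lambda).$$
The first factor vanishes if $d(\lambda)\le M$, and the second vanishes otherwise. So (2) is not SPD.

*Sufficiency.* Let $c\ne0$ satisfy (9). Choose representatives $x_1,\dots,x_n$ of the $Z$-orbits met by the projection of its support to $X$. Put $f_i(z,y)=c(x_iz,y)$, so that $f_1\ne0$. Then (9) reads
$$\sum_{i=1}^nv_\lambda(x_i)\otimes\widehat f_i(\lambda)=0. \tag{10}$$
Put $M=C_1n^2$. By Proposition 5, $\widehat f_1(\lambda)=0$ whenever $d(\lambda)>M$ and $|\theta(\chi_\lambda)|>M$ for all $\theta\in\Theta$.

It remains to remove the condition on $\Theta$. Fix $\omega\in\mathbb C$ of modulus one that is not a root of unity. By Pontryagin duality, for each $\theta\in\Theta$ there is $z_\theta\in Z$ with $\chi(z_\theta)=\omega^{\theta(\chi)}$ for all $\chi\in\widehat Z$. This element has infinite order, because $\theta\ne0$. For $j\in\mathbb Z$ define
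$$(A_{\theta,j}f)(z,y)=f(zz_\theta^{-1},y)-\omega^jf(z,y).$$
This operator multiplies $\widehat f(\lambda)$ by $\omega^{\theta(\chi_\lambda)}-\omega^j$. It is injective on finitely supported functions, since the support of a function in its kernel is invariant under $z_\theta$.

Apply to $f_1$ all the operators $A_{\theta,j}$ with $\theta\in\Theta$ and $|j|\le M$. The result is a nonzero null function for $K_M$.

*Finite $Z$.* The functions $f_\chi(y)=\sum_zf(z,y)\chi(z)$, $\chi\in\widehat Z$, determine $f$ and can be prescribed independently. Since $\widehat f(\lambda)=\sum_yf_{\chi_\lambda}(y)b_\lambda(y)$, the last assertion follows. ∎

### Proof of Theorem A

We use the following theorem of Emonds and Führ [7], and include a short proof.

**Lemma 8.** *A set $\Sigma\subset\widehat Z$ meets every finite-index coset if and only if there is no nonzero finitely supported $f:Z\to\mathbb C$ whose transform $\widehat f(\chi)=\sum_z f(z)\chi(z)$ vanishes on $\Sigma$.*

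*Proof.* Suppose $\Sigma$ misses $\chi_0\Lambda$, where $\Lambda$ has finite index. Let $f$ equal $\overline{\chi_0}$ on the finite group $\Lambda^\perp\subset Z$, and zero elsewhere. Then $\widehat f$ vanishes off $\chi_0\Lambda$, and hence on $\Sigma$.

Conversely, let $f\ne0$ and choose $\chi_0$ with $\widehat f(\chi_0)\ne0$. Consider the subring of $\mathbb C$ generated by $1/\widehat f(\chi_0)$ and by all $f(z)$ and $\chi(z)$, for $z\in\operatorname{supp}f$ and $\chi\in\widehat Z$. It is finitely generated, so its quotient by a maximal ideal is a finite field, of order $q$ say. In this field,
$$\widehat f(\chi_0\chi^{q-1})=\widehat f(\chi_0)\ne0\qquad\text{for all }\chi\in\widehat Z.$$
So $\widehat f$ has no zero on some finite-index coset. ∎

Apply Theorem B with $Y$ a point and $B_\lambda=a_\lambda$. By Lemma 8, $K$ is SPD if and only if, for every $M$, the set $\{\chi_\lambda:\lambda\in S,\ d(\lambda)>M\}$ meets every finite-index coset. This is Theorem A. ∎

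### Proof of Theorem C

Here $\Theta=\emptyset$. Suppose $\delta(K)>C_1n^2$. For each $\chi\in\widehat Z$ choose $\lambda\in S$ with $\chi_\lambda=\chi$ and $d(\lambda)>C_1n^2$. Let $c$ be a null function supported on at most $n$ points. By (10) and Proposition 5, $\sum_zf_i(z)\chi(z)=0$ for all $i$ and $\chi$. Hence $c=0$. This proves $\delta(K)\le C_1n(K)^2$.

For the upper bound, suppose $\delta(K)<\infty$, and let $\chi$ attain the minimum that defines it. Apply Proposition 7 with $M=\delta(K)$, and put $c(x_kz)=\mu_k\overline{\chi(z)}$. The sum $\sum_x c(x)v_\lambda(x)$ vanishes if $\chi_\lambda\ne\chi$ or $d(\lambda)\le M$. It therefore vanishes for all $\lambda\in S$. So $n(K)\le|Z|\,C_2(1+\delta(K))^\alpha$. ∎

## 6. Symmetric spaces and examples

### Proof of the Corollary

We have $\mathfrak g=\mathfrak z\oplus\bigoplus_i\mathfrak g_i$ with $\mathfrak z$ central, and $\mathfrak h=\bigoplus_i\mathfrak h_i$. Each $\mathfrak g_i=\mathfrak h_i\oplus\mathfrak p_i$ is semisimple, with $[\mathfrak p_i,\mathfrak p_i]=\mathfrak h_i$. The $\mathfrak p_i$ are nontrivial, irreducible and pairwise inequivalent $\mathfrak h$-modules.

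Hence $\mathfrak n=\mathfrak z\oplus\mathfrak h$. Every larger subalgebra contains some $\mathfrak p_i$, and therefore $\mathfrak g_i$. The semisimple ideal $\mathfrak g_i$ preserves a line in $V_\lambda$ if and only if it acts trivially. So $\lambda$ is degenerate exactly when some $\lambda^{(i)}=0$. This gives $d(\lambda)\ge\min_i|\lambda^{(i)}|$.

Conversely, write $\lambda=\sum n_j\gamma_j$. Pairing with the sum of the simple coroots of $\mathfrak g_i$ shows that $n_j=O(|\lambda^{(i)}|)$ whenever $\gamma_j^{(i)}\ne0$. Deleting these terms leaves a degenerate weight. Hence $d(\lambda)=O(\min_i|\lambda^{(i)}|)$, and the Corollary follows from Theorem A. ∎

### Examples

**Products of spheres.** On $S^{m_1}\times\dots\times S^{m_r}$ with all $m_i\ge2$, we have $Z=\{\pm1\}^r$, and weights are multidegrees $(k_1,\dots,k_r)$. The kernel is SPD if and only if $\min_ik_i$ is unbounded on each of the $2^r$ parity classes in $S$. For $r=2$ this is the theorem of [10] for finite-dimensional spheres.

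**Grassmannians.** For $k$-planes in $\mathbb R^m$, $\mathbb C^m$ or $\mathbb H^m$ with $0<2k<m$, the group $Z$ is trivial. The kernel is SPD if and only if $S$ is infinite.

**Compact Lie groups.** Consider a central positive definite function $\sum a_\pi\operatorname{tr}\pi$ on a compact connected Lie group. Here $Z$ is the centre, and $\chi$ is the central character.

- If the Lie algebra is simple, the function is SPD if and only if every central character occurs infinitely often in $S$.
- On $U(m)$ with $m\ge2$, it is SPD if and only if $\lambda_1-\lambda_m$ is unbounded on $\{\lambda\in S:\sum_j\lambda_j\equiv a\pmod q\}$ for all integers $a$ and $q\geq1$.

**Complex spheres.** For $U(m)/U(m-1)$ with $m\geq 2$, the weights are bidegrees $(p,q)$, the group $Z$ is a circle, and $\chi_{(p,q)}(z)=z^{p-q}$. The subalgebra $\mathfrak n$ is maximal, so only $(0,0)$ is degenerate. The kernel is SPD if and only if $\{p-q:(p,q)\in S\}$ meets every two-sided arithmetic progression. This recovers [11].

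**$\mathrm{Spin}(9)/\mathrm{Spin}(7)=S^{15}$.** By [16], the weights are $a\omega_4+b\omega_1$ with $a,b\geq0$, where $\omega_4$ and $\omega_1$ are the spin and vector weights. We have $Z=\{\pm1\}$, $\mathfrak l_{\omega_4}=\mathfrak{spin}(7)$ and $\mathfrak l_{\omega_1}=\mathfrak{spin}(8)$. By (4), the degenerate weights are those with $a=0$. The kernel is SPD if and only if $a$ takes infinitely many even and infinitely many odd values on $S$.

**$\mathrm{Spin}(8)/G_2$.** By [16], $\Gamma=\mathbb Z_{\ge0}^3$ is generated by the three 8-dimensional representations. The corresponding algebras $\mathfrak l_\lambda$ are three copies of $\mathfrak{spin}(7)$, any two of which meet in $\mathfrak g_2$. So the degenerate weights form the three axes. The group $Z$ is the centre of $\mathrm{Spin}(8)$. The kernel is SPD if and only if the median of $(a,b,c)\in S$ is unbounded in each of the four classes $(a-b,\,b-c)\bmod2$.

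### Remarks

1. *Designs.* Suppose that $Z$ is finite and $\chi_\lambda=1$. By Proposition 5, a relation $\sum c_iv_\lambda(x_i)=0$ with positive weights needs at least $(d(\lambda)/C_1)^{1/2}$ points. On $S^m$ with $m\geq2$, this gives a lower bound of order $\sqrt t$ for designs of even harmonic index $t$. It involves no separation parameter, unlike the bounds in [18].

2. *Decay.* On irreducible symmetric spaces, the qualitative criterion can also be approached through the decay of spherical functions, using Ragozin's work [19]. Pointwise decay does not give the uniformity in the points obtained in Theorem C.

3. *Scope.* Homogeneous spaces that are not Gelfand pairs have matrix coefficients in (1) and are not treated here. Neither are infinite-dimensional spaces.
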